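\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\newcommand{\one}{\mathbf{1}}
\newcommand{\Rm}{\mathbb{R}^m}
\newcommand{\Ac}{\{A(k)\}}
\newcommand{\Sc}{\{S(k)\}}
\newcommand{\xc}{\{x(k)\}}
\newcommand{\eps}{\varepsilon}

\title{On Ergodicity and Absolute Infinite Flow:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Touri and Nedi\'c
that absolute infinite flow is necessary for ergodicity of a stochastic
chain, and also sufficient when the chain is doubly stochastic. Necessity
follows from the triangle inequality. Sufficiency follows from one variance
identity, used twice. Applied to a whole product, it shows that a gap between
the entries of the state stays open. Applied to a single factor, it bounds
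the flow across that gap. The same argument gives a rate of convergence and
extends to chains in the class $\mathcal{P}^*$.
\end{abstract}

\section{Introduction}\label{sec:introduction}

The question of when a long product of stochastic matrices has nearly equal
rows goes back to work on inhomogeneous Markov chains, such as that of
Hajnal~\cite{hajnal} and Wolfowitz~\cite{wolfowitz}. For backward products,
it asks whether agents who repeatedly average their opinions will agree, as
in the models of DeGroot~\cite{degroot} and of Chatterjee and
Seneta~\cite{seneta}.

For doubly stochastic factors, several sufficient conditions are known;
see~\cite{bouthat} for a recent account. Touri and Nedi\'c~\cite{TN} found an
exact one. They proved that every ergodic stochastic chain has the
\textit{absolute infinite flow property}, and that the converse holds for
doubly stochastic chains (Theorems~2 and~5 in~\cite{TN}). Their proof extracts
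a permutation from each factor by the Birkhoff--von Neumann theorem and
removes it by a rotational transformation. It then appeals to their earlier
infinite flow theorem~\cite{TNflow}.

Bolouki and Malham\'e gave two further proofs of sufficiency, each for a
larger class of chains. The one in~\cite{BMds} rests on Sonin's
decomposition-separation theorem~\cite{sonin}. The one in~\cite{BM} is the
simplest earlier proof known to us. It sorts the state at every time, forms
$m$ weighted partial sums of the $m$ sorted entries, and bounds their
increments from below in terms of flows. It deduces that every sorted entry
converges, and then returns to the increment bound to show that the limits
agree. For doubly stochastic chains the weights can be dropped, but these
steps remain.

Here, we prove sufficiency using only the Euclidean norm of the state and an
identity obtained by expanding a square. We need no permutations, no tracking
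of sorted entries, no increment bound for partial sums and no limiting
configuration. We choose one gap at one time, and take the sets of agents
that lie above it.

Several of the ingredients are known. The identity is the law of total
variance, and it is another form of Lemma~4 in~\cite{NOOT}. Charging the flow
across a gap to a quadratic Lyapunov function is an idea
from~\cite{NOOT,TNflow,TNrandom}, where the cut is a fixed set and the gap is
controlled only until enough flow has crossed it. Moving cuts defined by the
values of the state appear in~\cite{BM} and in Sonin's
barriers~\cite{sonin}. Our necessity estimate is a version for moving sets of
Lemma~1 in~\cite{TNflow}. The step that we have not seen elsewhere is to apply
the identity to the \textit{whole product}. This keeps the gap open forever,
with no prior information on the flow.

The contributions of this paper are: (1)~A proof of both parts of the
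Touri--Nedi\'c theorem that invokes no earlier result. (2)~A derivation, from
the same lemma, of a rate of convergence that implies the one in~\cite{TN}.
(3)~A proof of the ergodicity criterion of~\cite{BMds} that avoids the
decomposition-separation theorem.

The paper is organized as follows. Section~\ref{sec:ergodic} recalls the
definitions, Section~\ref{sec:necessity} proves necessity, and
Section~\ref{sec:doubly} proves sufficiency. Items (2) and~(3), which the main
proof does not use, are in Sections~\ref{sec:rate} and~\ref{sec:pstar}. We
conclude in Section~\ref{sec:conclusion}.

\subsection{Notation and Basic Terminology}

Let $[m]=\{1,\ldots,m\}$. We assume $m\ge2$, as the case $m=1$ is trivial.
A set $S\subseteq[m]$ is \textit{nontrivial} if neither $S$ nor its complement
$\bar S$ is empty. The indicator vector of $S$ is $\one_S$, and
$e=\one_{[m]}$. We write $\|\cdot\|$ for the Euclidean norm, and $\|\cdot\|_1$
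and $\|\cdot\|_\infty$ for the $\ell_1$ and maximum norms.

A nonnegative $m\times m$ matrix $A$ is \textit{stochastic} if $Ae=e$, and
\textit{doubly stochastic} if also $e^TA=e^T$. Both classes are closed under
products. A (doubly) stochastic \textit{chain} is a sequence $\Ac$, $k\ge0$,
of such matrices. We put $A(k:s)=A(k-1)\cdots A(s)$ for $k>s$, and
$A(s:s)=I$.

For $x\in\Rm$, let $d(x)=\max_ix_i-\min_ix_i$. A \textit{gap} of $x$ is an open
interval whose endpoints are distinct entries of $x$ and which contains no
entry of $x$. If $d(x)>0$, then $x$ has a gap of length at least $d(x)/m$.

\section{Ergodicity and Absolute Infinite Flow}\label{sec:ergodic}

In this section, we recall the two properties to be compared and put each in
the form that we will use.

\begin{definition}
A stochastic chain $\Ac$ is ergodic if, for every $s\ge0$, the product
$A(k:s)$ converges as $k\to\infty$ to a matrix with identical rows.
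\end{definition}

A \textit{dynamics} of the chain is a sequence $x(k)=A(k:t_0)x(t_0)$,
$k\ge t_0$, with any starting time $t_0\ge0$ and any $x(t_0)\in\Rm$. The
intervals $[\min_ix_i(k),\max_ix_i(k)]$ are nested. Hence $d(x(k))$ is
nonincreasing, and it tends to zero exactly when $x(k)$ converges to a
multiple of $e$. Since each column of $A(k:s)$ is a dynamics,
\begin{equation}\label{eqn:consensus}
\Ac\text{ is ergodic}\quad\Longleftrightarrow\quad
d(x(k))\to0\text{ for every dynamics }\xc.
\end{equation}

For a stochastic matrix $A$ and sets $S,T\subseteq[m]$, define the
\textit{flow}
\[
A_{T,S}=\sum_{i\in T,\,j\in\bar S}A_{ij}+\sum_{i\in\bar T,\,j\in S}A_{ij}.
\]
The $i$th entry of $A\one_S-\one_T$ is $-\sum_{j\in\bar S}A_{ij}$ for
$i\in T$, and $\sum_{j\in S}A_{ij}$ for $i\in\bar T$. Therefore,
\begin{equation}\label{eqn:flow}
A_{T,S}=\|A\one_S-\one_T\|_1.
\end{equation}

\begin{definition}[\cite{TN}]
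A sequence $\Sc$ of nontrivial subsets of $[m]$ is regular if $|S(k)|$ does
not depend on $k$. A stochastic chain $\Ac$ has the absolute infinite flow
property if every regular sequence satisfies
\begin{equation}\label{eqn:infinite}
\sum_{k=0}^\infty A_{S(k+1),S(k)}(k)=\infty.
\end{equation}
\end{definition}

\section{Necessity of Absolute Infinite Flow}\label{sec:necessity}

By Eq.~\eqref{eqn:flow}, the flow measures how far the vectors $\one_{S(k)}$
are from being a dynamics. When these errors are summable, a true dynamics
stays close to them.

\begin{theorem}\label{thm:necessity}
An ergodic stochastic chain satisfies Eq.~\eqref{eqn:infinite} for every
sequence $\Sc$ of nontrivial sets. In particular, it has the absolute infinite
flow property.
\end{theorem}

\begin{proof}
Suppose that the series converges. Choose $s$ so that its terms with $k\ge s$
sum to at most $1/4$, and start a dynamics at $x(s)=\one_{S(s)}$. A stochastic
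matrix does not increase the maximum norm, so the triangle inequality and
Eq.~\eqref{eqn:flow} give
\[
\|x(k+1)-\one_{S(k+1)}\|_\infty
\le\|x(k)-\one_{S(k)}\|_\infty+A_{S(k+1),S(k)}(k).
\]
Thus $\|x(k)-\one_{S(k)}\|_\infty\le1/4$ for all $k\ge s$. As $S(k)$ is
nontrivial, $d(x(k))\ge1/2$ for all $k\ge s$, contrary
to~\eqref{eqn:consensus}.
\end{proof}

\section{Doubly Stochastic Chains}\label{sec:doubly}

In this section, we prove the converse for doubly stochastic chains. We begin
with the variance identity.

\begin{lemma}\label{lemma:identity}
If $M$ is doubly stochastic and $y=Mx$, then
\begin{equation}\label{eqn:identity}
\sum_{i,j}M_{ij}(y_i-x_j)^2=\|x\|^2-\|y\|^2.
\end{equation}
\end{lemma}

\begin{proof}
Expand the square. Since all row and column sums equal $1$, the left side is
$\|y\|^2-2y^TMx+\|x\|^2$, and $y^TMx=\|y\|^2$.
\end{proof}

We now show that a wide gap and a small loss of norm produce a regular
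sequence with small flow. The main theorem needs only the case $t=\infty$ and
$\eps=1/2$.

\begin{lemma}\label{lemma:gap}
Let $\xc$ be a dynamics of a doubly stochastic chain $\Ac$, let
$s<t\le\infty$, and let $0\le\eps<1$. Suppose that $x(s)$ has a gap $(a,b)$
with $b-a\ge1+2\eps$, and that
\[
\|x(s)\|^2-\|x(k)\|^2\le\eps^2\qquad\text{for all integers }k\in[s,t].
\]
Then some regular sequence $\Sc$ satisfies
$\sum_{s\le k<t}A_{S(k+1),S(k)}(k)\le\eps^2$.
\end{lemma}

\begin{proof}
\textit{The gap stays open.} For $k\in[s,t]$ and $i\in[m]$, apply
Eq.~\eqref{eqn:identity} to $M=A(k:s)$ and keep only the terms of row $i$:
\[
\sum_jA_{ij}(k:s)\,(x_i(k)-x_j(s))^2\le\eps^2.
\]
The left side is a weighted average, so $x_i(k)$ is within $\eps$ of some
entry of $x(s)$. Hence either $x_i(k)\le a+\eps$ or $x_i(k)\ge b-\eps$. Let
$S(k)=\{i\mid x_i(k)\ge b-\eps\}$.

\textit{The flow is small.} Let $s\le k<t$. Each pair $(i,j)$ counted in
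$A_{S(k+1),S(k)}(k)$ has $|x_i(k+1)-x_j(k)|\ge b-a-2\eps\ge1$. So
Eq.~\eqref{eqn:identity} with $M=A(k)$ gives
\[
A_{S(k+1),S(k)}(k)\le\|x(k)\|^2-\|x(k+1)\|^2.
\]
These bounds telescope to a sum of at most $\eps^2$.

\textit{The sequence is regular.} By $e^TA(k)=e^T$ and Eq.~\eqref{eqn:flow},
the integer
\[
|S(k)|-|S(k+1)|=e^T\bigl(A(k)\one_{S(k)}-\one_{S(k+1)}\bigr)
\]
has absolute value at most $A_{S(k+1),S(k)}(k)\le\eps^2<1$, so it is zero. The
set $S(s)$ is nontrivial because $a$ and $b$ are entries of $x(s)$. Setting
$S(k)=S(s)$ for $k\notin[s,t]$ completes the sequence.
\end{proof}

The main theorem now follows.

\begin{theorem}\label{thm:main}
For a doubly stochastic chain, ergodicity is equivalent to the absolute
infinite flow property.
\end{theorem}

\begin{proof}
One implication is Theorem~\ref{thm:necessity}. For the other, suppose that
the chain is not ergodic. By~\eqref{eqn:consensus}, some dynamics has
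$d(x(k))$ bounded away from zero. After scaling, $d(x(k))\ge2m$ for all $k$,
so every $x(k)$ has a gap of length at least $2$. By
Eq.~\eqref{eqn:identity}, the sequence $\|x(k)\|^2$ is nonincreasing, and
hence convergent. So there is an $s$ with $\|x(s)\|^2-\|x(k)\|^2\le1/4$ for
all $k\ge s$. Lemma~\ref{lemma:gap} with $t=\infty$ and $\eps=1/2$ gives a
regular sequence for which the series in Eq.~\eqref{eqn:infinite} converges.
\end{proof}

\subsection{Rate of Convergence}\label{sec:rate}

Here, we apply Lemma~\ref{lemma:gap} on a finite interval. We measure
disagreement by
\[
V(x)=\|x\|^2-\frac1m(e^Tx)^2=\frac1m\sum_{i<j}(x_i-x_j)^2.
\]

\begin{theorem}\label{thm:rate}
Let $\Ac$ be a doubly stochastic chain, let $s<t<\infty$, and let
$\delta\in(0,1)$. Suppose that $\sum_{k=s}^{t-1}A_{S(k+1),S(k)}(k)\ge\delta$
for every regular sequence. Then every dynamics started by time $s$ satisfies
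\[
V(x(t))\le
\left(1-\frac{12\,\delta}{(1+2\sqrt\delta)^2\,m(m^2-1)}\right)V(x(s)).
\]
\end{theorem}

\begin{proof}
We may assume $d(x(s))>0$, and scale so that the longest gap of $x(s)$ has
length $g=1+2\sqrt\delta$. The $i$th and $j$th smallest entries of $x(s)$
differ by at most $g|j-i|$, so
\[
V(x(s))\le\frac{g^2}{m}\sum_{i<j}(j-i)^2=\frac{g^2m(m^2-1)}{12}.
\]
Since $e^Tx(k)$ is constant, $D=V(x(s))-V(x(t))$ equals
$\|x(s)\|^2-\|x(t)\|^2$. If $D<\delta$, then Lemma~\ref{lemma:gap} with
$\eps=\sqrt D$ contradicts the hypothesis. Hence
$D\ge\delta\ge12\,\delta\,V(x(s))/(g^2m(m^2-1))$.
\end{proof}

Theorem~6 in~\cite{TN} assumes that $A(k)\ge\gamma P(k)$ entrywise, for
permutation matrices $P(k)$ and some $\gamma\in(0,1]$. It requires flow at
least $\delta$ only along the regular sequences that follow the permutations,
meaning that $\one_{S(k+1)}=P(k)\one_{S(k)}$ for $s\le k<t$. Every other
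regular sequence has flow at least $\gamma$ at a step where this relation
fails. Thus Theorem~\ref{thm:rate} applies with $\gamma\delta$ in place of
$\delta$. Since $(1+2\sqrt\delta)(1-\delta)\le2$ and $m+1\le3(m-1)$,
\[
\frac{12\,\gamma\delta}{(1+2\sqrt{\gamma\delta})^2\,m(m^2-1)}
\ge\frac{\gamma\delta(1-\delta)^2}{m(m-1)^2},
\]
and the right side is the rate obtained in~\cite{TN}.

\subsection{Extension to the Class $\mathcal{P}^*$}\label{sec:pstar}

A stochastic chain is in the class $\mathcal{P}^*$ of~\cite{TNrandom} if it has
an absolute probability sequence bounded away from zero. After scaling, this
means that there are vectors $w(k)$, with all entries at least $1$, such that
$w^T(k+1)A(k)=w^T(k)$. Doubly stochastic chains are the case $w(k)=e$. The
following criterion was derived in~\cite{BMds} from Sonin's theorem. Our proof
needs only the insertion of the weights.

\begin{theorem}
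A chain in $\mathcal{P}^*$ is ergodic if and only if Eq.~\eqref{eqn:infinite}
holds for every sequence of nontrivial sets.
\end{theorem}

\begin{proof}
Necessity is Theorem~\ref{thm:necessity}. For a dynamics $\xc$, let
$E(k)=\sum_iw_i(k)x_i(k)^2$. Since $w^T(k)A(k:s)=w^T(s)$, expanding the square
gives
\[
\sum_{i,j}w_i(k)A_{ij}(k:s)\,(x_i(k)-x_j(s))^2=E(s)-E(k)
\qquad\text{for }k\ge s.
\]
Suppose that the chain is not ergodic, and choose $\xc$ and $s$ as in the
proof of Theorem~\ref{thm:main}, with $E(k)$ in place of $\|x(k)\|^2$. As the
weights are at least $1$, the first two steps in the proof of
Lemma~\ref{lemma:gap} apply. They give sets $S(k)$, $k\ge s$, with $S(s)$
nontrivial and $\sum_{k\ge s}\phi(k)\le1/4$, where
\[
\phi(k)=\sum_iw_i(k+1)\bigl|[A(k)\one_{S(k)}-\one_{S(k+1)}]_i\bigr|
\ge A_{S(k+1),S(k)}(k).
\]
The numbers $w^T(k)\one_{S(k)}$ and $w^T(k)\one_{\bar S(k)}$ are at least $1$
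at time $s$, and each changes by at most $\phi(k)$ at step $k$. Neither can
reach zero, so every $S(k)$ is nontrivial. Setting $S(k)=S(s)$ for $k<s$, we
obtain a sequence that violates Eq.~\eqref{eqn:infinite}.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

We proved the Touri--Nedi\'c theorem directly from the definitions. Sets with
finite flow give a dynamics that stays near their indicator vectors and never
reaches consensus. Conversely, a doubly stochastic dynamics that never reaches
consensus eventually has a permanent gap, and the agents above it form a
regular sequence with finite flow. One identity yields both the permanence of
the gap and the bound on the flow. It also gave a rate of convergence and,
with weights, the ergodicity criterion for the class $\mathcal{P}^*$.

\begin{thebibliography}{99}

\bibitem{hajnal}
J.~Hajnal, ``Weak ergodicity in non-homogeneous Markov chains,''
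\emph{Proc. Cambridge Philos. Soc.}, vol.~54, pp.~233--246, 1958.

\bibitem{wolfowitz}
J.~Wolfowitz, ``Products of indecomposable, aperiodic, stochastic matrices,''
\emph{Proc. Amer. Math. Soc.}, vol.~14, pp.~733--737, 1963.

\bibitem{degroot}
M.~H. DeGroot, ``Reaching a consensus,''
\emph{J. Amer. Statist. Assoc.}, vol.~69, pp.~118--121, 1974.

\bibitem{seneta}
S.~Chatterjee and E.~Seneta, ``Towards consensus: some convergence theorems on
repeated averaging,'' \emph{J. Appl. Probab.}, vol.~14, pp.~89--97, 1977.

\bibitem{bouthat}
L.~Bouthat, N.~Doyon, J.~Mashreghi, and F.~Morneau-Gu\'erin, ``On the
convergence of doubly stochastic Markov chains,'' \emph{Publ. Mat.}, vol.~70,
pp.~421--444, 2026.

\bibitem{TN}
B.~Touri and A.~Nedi\'c, ``On backward product of stochastic matrices,''
\emph{Automatica}, vol.~48, 2012. Theorem numbers refer to the preprint
arXiv:1102.0244.

\bibitem{TNflow}
B.~Touri and A.~Nedi\'c, ``On ergodicity, infinite flow and consensus in random
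models,'' \emph{IEEE Trans. Automat. Control}, vol.~56, 2011. arXiv:1001.1890.

\bibitem{BMds}
S.~Bolouki and R.~P. Malham\'e, ``Consensus algorithms and the
decomposition-separation theorem,'' arXiv:1303.6674.

\bibitem{sonin}
I.~M. Sonin, ``The decomposition-separation theorem for finite nonhomogeneous
Markov chains and related problems,'' in \emph{Markov Processes and Related
Topics}, IMS Collections, vol.~4, 2008.

\bibitem{BM}
S.~Bolouki and R.~P. Malham\'e, ``Linear consensus algorithms based on balanced
asymmetric chains,'' arXiv:1204.6093.

\bibitem{NOOT}
A.~Nedi\'c, A.~Olshevsky, A.~Ozdaglar, and J.~N. Tsitsiklis, ``On distributed
averaging algorithms and quantization effects,'' \emph{IEEE Trans. Automat.
Control}, vol.~54, pp.~2506--2517, 2009.

\bibitem{TNrandom}
B.~Touri and A.~Nedi\'c, ``Product of random stochastic matrices,''
arXiv:1110.1751.

\end{thebibliography}
\end{document}
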